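# Linear Quadratic Control with Limited Model Information: On the Best Competitive Ratio for Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear quadratic control of interconnected, fully actuated systems in which each subcontroller is designed from the models of only some subsystems. Farokhi, Langbort and Johansson asked for the best competitive ratio as a function of the plant, control and design graphs. The deadbeat design uses no shared information and has ratio at most $1+1/\epsilon^2$, where $\epsilon$ bounds the actuator gains from below.

We solve this problem exactly for all plant graphs with self-loops. On a connected plant, a single unknown model anywhere in the network makes the deadbeat ratio optimal.

For arbitrary graphs we define an integer $h$, the information depth. For subsystems of order at least two, the deadbeat ratio can be beaten if and only if $h\ge1$. For subsystems of large enough order, the best ratio is $1+\Theta\big((\sqrt{1+\epsilon^2}-\epsilon)^{4h}\big)$, with constants that depend only on $\epsilon$. We also determine exactly when the deadbeat design is undominated.

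## I. Introduction

A large control system is rarely designed in one place. Its subsystems may have different owners, who keep their models private or revise them independently. Langbort and Delvenne [1] proposed to measure the resulting loss by a competitive ratio, the worst-case ratio between the cost of a locally designed controller and the cost of the best controller. Farokhi, Langbort and Johansson [2] described the setting by three directed graphs:

- The *plant graph* specifies which subsystems influence which.
- The *control graph* specifies which states each subcontroller measures.
- The *design graph* specifies which models each designer knows.

They posed the problem of minimizing the competitive ratio for a given triple of graphs, and of identifying undominated minimizers [2, Sec. 2].

The baseline is the deadbeat design, in which every subsystem drives its own state to zero in one step. It is known to be optimal when no models are shared, under mild conditions on the plant graph, and when the plant graph is complete and some model is missing. These results leave open what can be gained on a sparse network by sharing some models, for instance all models within ten hops.

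Our first result answers this question when the plant graph has all its self-loops, so that each subsystem may have dynamics of its own. On a connected plant the best ratio is $1$ if all information is available to everyone, and it is the deadbeat ratio otherwise.

For general plant graphs, intermediate values occur. We show that they are governed by one shortest-path parameter $h$ of the time-unrolled network. This gives a necessary and sufficient condition for beating the deadbeat ratio, for subsystems of order at least two. It also gives the exact exponential rate at which the best ratio approaches $1$. For $1\le h<\infty$ we determine the excess of the ratio over $1$ only up to a factor depending on $\epsilon$, and our lower bound requires subsystems of order at least $4h+6$.

Section II reviews earlier work. Section III gives the model, defines $h$, and works through a two-subsystem example. Section IV develops the bounding techniques. Sections V and VI state the results, and Section VII summarizes them. The theorems are proved in the Appendix.

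## II. Related Work

Langbort and Delvenne [1] treated scalar subsystems with a complete plant graph and $B=I$. They showed that every design without shared models has ratio at least $2$, which the deadbeat design attains.

The closest work is [2], whose model we use. It establishes the deadbeat ratio $1+1/\epsilon^2$ and studies designs without shared models on general plant graphs. For such designs it shows that domination of the deadbeat design depends on the presence of sinks. For general design graphs it gives a necessary condition for beating the deadbeat ratio: along each path $i\to j\to l$ of distinct subsystems, $j$ must know the model of $l$. This condition settles the case of a complete plant graph. Our results show that it is far from sufficient in general. Later papers consider constant disturbances [3], random parameters [4], and adaptive controllers under a long-run average cost [5].

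A separate line of work studies controllers that use only nearby *states*. It includes localized synthesis [6], [7] and truncation of the optimal gain [8], [9]. The exponential estimates in [8], [9] depend on bounds on the plant matrices, and the truncated gain is computed from the whole model. Here the coupling gains are unbounded, and the model itself is only partly known.

Several of our tools have precedents. Lower bounds from inputs that an agent cannot tell apart appear in [1], [2], and in distributed linear programming [10]. Unrolling a network into copies of its nodes is used by Angluin [11] in distributed computing, and by Kao and Sabharwal [12] for interference channels with mismatched local knowledge. Our upper bound uses the Peaceman–Rachford splitting [13], applied to a skew-symmetric operator much as in [14].

## III. Preliminaries

### A. Plant Model

There are $q$ subsystems, of orders $n_1,\dots,n_q$, with joint dynamics
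$$x(k+1)=Ax(k)+Bu(k),\qquad x(0)=x_0 .$$
The block $A_{lj}$ is an arbitrary real matrix if $j\to l$ is an edge of the plant graph, and is zero otherwise. For such an edge, $j$ is a *parent* of $l$ and $l$ is a *child* of $j$. Self-loops are allowed. A subsystem is *driven* if it has a parent.

The matrix $B$ is block diagonal, with invertible blocks $B_l$ satisfying $\|B_l^{-1}\|\le1/\epsilon$. The *model* of $l$ is the pair $(A_l,B_l)$, where $A_l$ is the $l$th block row of $A$. An *instance* is a triple $(A,B,x_0)$, and $y(k)=Ax(k)$ is the *drift*.

We use the Euclidean norm $|\cdot|$, unit coordinate vectors $e_a$, and the constants
$$\rho=1+\frac1{\epsilon^2},\qquad \theta=\sqrt{1+\epsilon^2}-\epsilon .$$

### B. Designs

A feedback $u=Kx$ is *admissible* if $K_{ij}=0$ whenever $i$ does not measure $j$. A *design* $\Gamma$ assigns an admissible $K$ to each $(A,B)$, in such a way that the block row $K_i$ depends only on the models that $i$ knows. The graphs, the orders and $\epsilon$ are public.

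Throughout, every subsystem knows its own model, and measures its own state and the states of its parents. The deadbeat design $K=-B^{-1}A$ is therefore always available.

### C. Competitive Ratio and Domination

The cost of a trajectory is
$$J=\sum_{k\ge0}J_k,\qquad J_k=|x(k+1)|^2+|u(k)|^2 .$$
For a given instance, let $J_\Gamma$ be the cost under $\Gamma$. Let $J^*$ be the infimum of the cost over admissible feedbacks, and let $J^\circ$ be its minimum over all input sequences. Following [2], define
$$R(\Gamma)=\sup_{(A,B,x_0)}\frac{J_\Gamma}{J^*},\qquad R^*=\inf_\Gamma R(\Gamma),$$
with $0/0=1$. A design *dominates* another if its cost is never larger and is smaller on some instance.

### D. Mathematical Preliminaries

The deadbeat cost from state $x$ is $V(x)=|B^{-1}Ax|^2$. The optimal cost from $x$ is a quadratic form $V^\circ(x)\le V(x)$. Let $z^\circ(y)$ be the optimal next state when the drift is $y$. Part (a) of the following lemma is essentially in [1], [2].

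**Lemma 1.**

(a) Along any trajectory, $V(x(k))\le\rho J_k$. Hence $V(x_0)/\rho\le J^\circ\le J^*\le V(x_0)$, and the deadbeat design has ratio at most $\rho$.

(b) If $R(\Gamma)<\infty$ and $Ax_0=0$, then $u(0)=0$ under $\Gamma$.

(c) Along any trajectory, with $d=x(k+1)-z^\circ(y(k))$,
$$|d|^2\le J_k+V^\circ(x(k+1))-V^\circ(x(k))\le\rho|d|^2+|B^{-1}Ad|^2 .\tag{1}$$
In particular, $J-J^\circ\ge|x(1)-z^\circ(y(0))|^2$.

*Proof.* For (a), apply Cauchy–Schwarz to $B^{-1}y(k)=B^{-1}x(k+1)-u(k)$. In (b) we have $J^*=0$, so $J_\Gamma=0$. For (c), the middle expression in (1) is a quadratic function of $x(k+1)$. By Bellman's equation its minimum is zero and is attained at $z^\circ(y(k))$. It therefore equals $|d|^2+|B^{-1}d|^2+V^\circ(d)$. ∎

### E. Information Depth

The *unrolled graph* has a *state vertex* $\mathsf s_{i,k}$ and a *row vertex* $\mathsf r_{i,k}$ for each subsystem $i$ and each time $k\ge1$. It has two kinds of undirected links:

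- A link of length $0$ joins $\mathsf s_{j,k}$ and $\mathsf r_{l,k+1}$ whenever $j\to l$. The connected components formed by these links are called *cells*.
- A link of length $1$ joins $\mathsf r_{i,k}$ and $\mathsf s_{i,k}$. These two vertices form a *pair*.

Consider a walk from $\mathsf s_{i,1}$ to $\mathsf r_{j,1}$, where $j$ is driven. Vertices may repeat. The walk is *blind* if at least one of the following holds:

1. It visits a row vertex, possibly its last vertex, of a subsystem whose model $i$ does not know.
2. Some parent of $j$ is not measured by $i$.

Give $\mathsf s_{i,k}$ level $k$ and $\mathsf r_{i,k}$ level $k-1$. Links of length $0$ preserve the level, and links of length $1$ change it by one. A blind walk goes from level $1$ to level $0$, so its length is odd.

The *information depth* is the integer $h\ge0$ for which the shortest blind walk, over all $i$ and $j$, has length $2h+1$. If there is no blind walk, then $h=\infty$.

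We write $\mathcal I$ for the bipartite graph in which state $j$ is adjacent to row $l$ whenever $j\to l$. It is a copy of level $1$. Thus $h\ge1$ is equivalent to the following property.

**Property 1.** In each component of $\mathcal I$ that contains a driven state, every subsystem whose state is in the component

- knows the models of all rows and all driven states of the component, and
- measures the parents of all its driven states.

### F. Example: Two Subsystems

Take two scalar subsystems with self-loops and an edge $1\to2$. Both measure the whole state. Subsystem 1 knows both models, while subsystem 2 knows only its own. Let $B=\epsilon I$ and
$$A=\begin{bmatrix}1/t&0\\-g&g/\eta\end{bmatrix},\qquad x_0=t\begin{bmatrix}1\\\eta\end{bmatrix},$$
with $\eta$ small and $g,t$ large. The drift is $(1,0)$.

With full information, one can move to $x(1)=(1,\eta)/(1+\epsilon^2)$. This state produces almost no further drift, and the total cost is close to $1/(1+\epsilon^2)$. The move requires a tiny action from subsystem 2.

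Subsystem 2, however, cannot rule out $A_{11}=0$. By Lemma 1(b) it must do nothing. Any state that subsystem 1 leaves behind is then multiplied by $g$, so subsystem 1 must cancel its drift almost entirely, at cost close to $1/\epsilon^2$. The ratio approaches $\rho$, although the only uninformed subsystem influences no other.

## IV. Bounding Techniques

### A. Upper Bounds

We write the optimal trajectory as the solution of a linear system on the unrolled graph. Place $X_k=x(k)$ on the state vertices of time $k$, and $\Pi_k=-u(k-1)$ on the row vertices of time $k$. On square-summable sequences define
$$(LX)_1=B^{-1}X_1,\qquad (LX)_k=B^{-1}X_k-B^{-1}AX_{k-1}\quad(k\ge2).$$
For initial drift $y$, the dynamics read $LX+\Pi=(B^{-1}y,0,0,\dots)$. The cost $\|X\|^2+\|\Pi\|^2$ is minimized when $X=L^{\mathsf T}\Pi$. The optimal $\omega=(X,\Pi)$ therefore solves
$$T\omega=f,\qquad T=I+\begin{bmatrix}0&-L^{\mathsf T}\\L&0\end{bmatrix},$$
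where $f$ equals $B^{-1}y$ on the row vertices of time $1$ and is zero elsewhere.

Write $T=I+N_0+N_1$, where $N_0$ contains the entries $B^{-1}A$ and $N_1$ contains the entries $B^{-1}$. Both operators are skew-symmetric. The operator $N_0$ is block diagonal over cells, and $N_1$ is block diagonal over pairs. Each block depends only on the models of the row vertices in it. We have $\|N_1\|\le1/\epsilon$, but there is no bound on $N_0$ that holds for all plants.

**Lemma 2.** Let $\alpha=\sqrt\rho$ and $M=I+N_1$, and define
$$C_0=(\alpha-N_0)(\alpha+N_0)^{-1},\qquad C_1=(\alpha+M)^{-1}(\alpha-M),$$
$$\omega^{(n)}=2\alpha(\alpha+N_0)^{-1}\sum_{m=0}^{n-1}(C_1C_0)^m(\alpha+M)^{-1}f .\tag{2}$$
Then $\|(\alpha+N_0)(\omega^{(n)}-\omega)\|\le2\alpha\theta^n\|f\|$.

*Proof.* Expanding the products gives
$$2\alpha T=(\alpha+M)(\alpha+N_0)-(\alpha-M)(\alpha-N_0)=(\alpha+M)(I-C_1C_0)(\alpha+N_0).$$
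Since $N_0$ is skew-symmetric, $C_0$ is orthogonal. The operator $M$ is normal, with spectrum in $\{1+\mathrm is:|s|\le1/\epsilon\}$. Hence $\|(\alpha+M)^{-1}\|\le1/(\alpha+1)$ and
$$\|C_1\|^2\le\frac{(\alpha-1)^2+\epsilon^{-2}}{(\alpha+1)^2+\epsilon^{-2}}=\frac{\alpha-1}{\alpha+1}=\theta^2 .$$
So $\omega$ is given by (2) with $n=\infty$. The tail of the series contributes at most
$$\frac{2\alpha\theta^n}{(\alpha+1)(1-\theta)}\|f\|=\alpha(1+\theta)\theta^n\|f\|\le 2\alpha\theta^n\|f\|.\qquad∎$$

The factor $\alpha+N_0$ in this estimate is important. It controls the error even after the error has been multiplied by an arbitrarily large coupling gain.

### B. Lower Bounds

The benchmark $J^*$ allows only admissible feedbacks. The next lemma shows that spare coordinates remove this restriction.

**Lemma 3.** Suppose that $n_i\ge H+1$ for all $i$ and that every block of $x_0$ is nonzero. Then $J^*$ is at most the cost of any trajectory from $x_0$ that vanishes after time $H$.

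*Proof.* Perturb $x(1),\dots,x(H)$ so that, for each $i$, the vectors $x_i(0),\dots,x_i(H)$ are linearly independent. This changes the cost by an arbitrarily small amount. There is then a block diagonal $F$ with $Fx(k)=x(k+1)$ for all $k$. The feedback $K=B^{-1}(F-A)$ is admissible and produces this trajectory. ∎

Large gains can force distant coordinates to move together. For a vector $v\ge0$, a *tie* between two coordinates $c,c'$ in its support is the linear form
$$z\mapsto z_c/v_c-z_{c'}/v_{c'} .$$
A *tie matrix* for $v$ is a matrix $D$ whose nonzero rows are ties forming a spanning tree of the support of $v$. If there are $m$ ties, then
$$Dv=0,\qquad |z_c/v_c-z_{c'}/v_{c'}|\le\sqrt m\,|Dz|\tag{3}$$
for all $c,c'$ in the support.

When $B=\epsilon I$ and the drift is $e_a$, moving to the state $v/(1+\epsilon^2)$ has one-step cost
$$\psi(v)=\frac{|v|^2}{(1+\epsilon^2)^2}+\frac1{\epsilon^2}\Big|e_a-\frac v{1+\epsilon^2}\Big|^2 .$$

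**Lemma 4.** Let $R(\Gamma)<\infty$. Suppose that for every $\eta>0$ there are a vector $v\ge0$, a tie matrix $D$ for $v$, and coordinates $a,b$ in the support of $v$, with $v_a=1$ and $|v-e_a|\le\eta$. Suppose also that for each $g\ge1$ there is an instance with
$$B=\epsilon I,\qquad A=gD+E,\qquad\|E\|\le1,\qquad Ax_0=e_a,$$
such that

(i) $J^*\le\psi(v)+\eta$, and

(ii) under $\Gamma$, coordinate $b$ of $x(1)$ tends to $0$ as $g\to\infty$.

Then $R(\Gamma)\ge\rho$.

*Proof.* We have $J_\Gamma\le R(\Gamma)/\epsilon^2$. By Lemma 1(a), both $x(1)$ and $Ax(1)$ are bounded independently of $g$. Hence $Dx(1)\to0$. By (3) and (ii), $x_a(1)\to0$, and therefore
$$J_\Gamma\ge u_a(0)^2=(1-x_a(1))^2/\epsilon^2\longrightarrow1/\epsilon^2 .$$
Thus $R(\Gamma)\ge1/\big(\epsilon^2(\psi(v)+\eta)\big)$. As $\eta\to0$, we have $\psi(v)\to1/(1+\epsilon^2)$. ∎

## V. Results for Plants with Self-Loops

**Theorem 1 (All or Nothing).** Suppose that every subsystem has a self-loop in the plant graph. The orders are arbitrary. If, within each weakly connected component of the plant graph, every subsystem knows every model and measures every state, then $R^*=1$. In all other cases,
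$$R^*=1+\frac1{\epsilon^2},$$
and the deadbeat design attains this value.

Consider a line of a thousand subsystems with self-loops and full state measurement. Suppose that all models are shared, except that the last subsystem does not know the model of the first. The best guarantee is then the same as if nothing were shared.

The reason is the one seen in Section III-F. A chain of ties can make the tiny action of a remote subsystem indispensable. This uses the unbounded gains of the model in [1], [2] in an essential way.

## VI. Results for General Plant Graphs

### A. Beating the Deadbeat Ratio

**Theorem 2 (Deadbeat Threshold).**

(a) If $h=0$ and all orders are at least $2$, then $R^*=1+1/\epsilon^2$.

(b) If $h\ge1$, then for all orders
$$R^*\le1+\frac1{\epsilon^2(2+\epsilon^2)} .$$

For orders at least two, Property 1 is therefore necessary and sufficient for beating the deadbeat ratio. There is also a gap below that ratio. For $\epsilon=1$, the best ratio is either exactly $2$ or at most $4/3$.

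### B. The Value of Further Information

**Theorem 3 (Exact Exponent).** If $h=\infty$, then $R^*=1$. If $h<\infty$, then for all orders
$$R^*\le1+4\rho^3\,\theta^{4h-2}.\tag{4}$$
If in addition all orders are at least $4h+6$, then
$$R^*\ge1+\frac{\epsilon^4}{1+\epsilon^2}\,\theta^{4h+4}.\tag{5}$$

Neither bound depends on the number of subsystems or on their degrees. The three graphs enter only through $h$.

As an example, take the directed line $1\to2\to\dots\to q$ without self-loops. Suppose that each subsystem knows its own model and the next $m$ models, where $q\ge m+3$. A shortest blind walk climbs $m$ levels to reach an unknown row and then descends $m+1$ levels, so $h=m$. Each additional shared model reduces the excess ratio at the exponential rate $\theta^4$, which is about $0.029$ for $\epsilon=1$. If self-loops are added to the same line, Theorem 1 shows that the ratio returns to $\rho$.

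The lower bounds in Theorems 1–3 use only the fact that $u_i(0)$ is determined by the models that $i$ knows and the initial states that it measures. They therefore also hold for deterministic nonlinear, time-varying and adaptive controllers.

### C. Domination

A design with the best ratio may still be improvable on some instances. For the deadbeat design this is decided by a one-hop condition.

**Theorem 4 (Domination).** For all graphs and all orders, the deadbeat design is dominated if and only if some driven subsystem knows the models of all its children.

When no models are shared, the condition says that some driven subsystem influences no other. This is the sink criterion of [2].

## VII. Summary

We determined the best competitive ratio of control design with limited model information for every plant graph with self-loops. For general graphs, the information depth decides whether the deadbeat ratio can be beaten, provided the orders are at least two. For large enough orders it also fixes the excess ratio up to a factor depending only on $\epsilon$. We characterized the graphs on which the deadbeat design is undominated.

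Three questions are not settled here: the exact constant for $1\le h<\infty$, matching lower bounds for low-order subsystems on graphs that lack some self-loops, and a description of all undominated designs.

## Appendix

We write $i'$ and $i''$ for the first and second coordinates of subsystem $i$. In the lower bounds on $R^*$ we fix a design $\Gamma$ with $R(\Gamma)<\infty$.

### A. Proof for Plants with Self-Loops (Theorem 1)

The optimal control problem separates over the weakly connected components. With full information inside each component, the optimal regulator is itself a design, and $R^*=1$.

Otherwise, $R^*\le\rho$ by Lemma 1(a), and we prove the reverse inequality using Lemma 4. Because of the self-loops, the states of one weakly connected component all lie in one component of $\mathcal I$.

A simple path between two states of $\mathcal I$ gives a tie matrix. Support $v$ on the first coordinates of the states of the path. In the first coordinate of each row of the path, place the tie between its two neighbours. This matrix respects the plant graph. In each case below we put $v_a=1$ and give small positive values to the other coordinates of the support.

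*Case 1: $i$ does not know the model of some $l$ in its component.* Take a path from state $l$ to state $i$, and put $a=l'$ and $b=i'$. For $t\ge1$, let
$$A=gD+t^{-1}e_ae_a^{\mathsf T},\qquad x_0=tv .$$
Then $Ax_0=e_a$. The plant $gD$ differs from $A$ only in the model of $l$, and it has zero drift at $x_0$. By Lemma 1(b), $u_i(0)=0$ for both plants. Hence $x_b(1)=0$.

*Case 2: $i$ does not measure some $p$ in its component.* Take a path from state $p$ to state $i$, and let $l$ be its first row. Then $p\to l$, so $l\ne i$. Put $a=l'$ and $b=i'$.

- Suppose that state $l$ is on the path. Let $A=gD$ and $x_0=tv+\xi e_{p'}$. Column $p'$ of $D$ is a nonzero multiple of $e_a$, so $\xi$ can be chosen, independently of $t$, to give $Ax_0=e_a$.
- Suppose that state $l$ is not on the path. Replace state $p$ on the path by state $l$, which is adjacent to row $l$. Let $A=gD+e_ae_{p'}^{\mathsf T}$ and $x_0=tv+e_{p'}$. Again $Ax_0=e_a$.

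In both situations $Av=0$, and $i$ cannot distinguish $x_0$ from $tv$. By Lemma 1(b), $u_i(0)=0$, and so $x_b(1)=0$.

This proves condition (ii) of Lemma 4 in both cases. For condition (i), fix $g$ and $v$, and let $t\to\infty$. Let $F$ be diagonal, with
$$F_{cc}=\frac{v_c}{(1+\epsilon^2)\,x_{0,c}}$$
on the support of $v$ and zero elsewhere. The feedback $K=(F-A)/\epsilon$ is admissible and gives $x(k+1)=Fx(k)$. Thus $x(1)=v/(1+\epsilon^2)$ and $J_0=\psi(v)$. As $t\to\infty$, we have $\|F\|\to0$ and $Av\to0$, while $\|A\|$ stays bounded. Hence $\sum_{k\ge1}J_k\to0$, and (i) holds for large $t$. ∎

### B. Proof for the Deadbeat Threshold (Theorem 2)

*Lower bound.* Since $h=0$, some component of $\mathcal I$ contains a state $i$ and a driven state $j$, possibly equal, for which one of the following holds:

1. $i$ does not know the model of $j$.
2. $i$ does not measure some parent $p$ of $j$.
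3. $i$ does not know the model of some row $l$ of the component.

In cases 1 and 3, let $p$ be any parent of $j$.

Take a minimal subtree of $\mathcal I$ containing the states $i$ and $j$ and, in case 3, the row $l$. It has at most three leaves. Every row therefore has degree at most $3$ in the subtree, and row $l$ has degree at most $2$.

Support $v$ on the first coordinates of the states of the subtree, and put $a=j'$ and $b=i'$. For each row of degree $d$, place $d-1$ ties connecting its neighbours in its first $d-1$ coordinates. This defines a tie matrix $D$. Set
$$A=gD+e_ae_{p''}^{\mathsf T},\qquad x_0=\sum_{w=1}^qe_{w''} .$$
Then $Ax_0=e_a$ and $Av=0$. Lemma 3 with $H=1$ gives $J^*\le\psi(v)$, which is condition (i) of Lemma 4.

We now check condition (ii). In case 1, delete the term $e_ae_{p''}^{\mathsf T}$ from $A$. In case 2, set coordinate $p''$ of $x_0$ to zero. Either change is invisible to $i$ and makes the drift zero. Hence $u_i(0)=0$. In both cases $i\ne j$, so $x_b(1)=0$.

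In case 3, let $w$ be a neighbour of row $l$ in the subtree. Row $l''$ of $A$ is zero. Consider the second plant
$$\tilde A=A+g\,e_{l''}e_{w'}^{\mathsf T} .$$
It also has drift $e_a$ at $x_0$, so its cost under $\Gamma$ is at most $R(\Gamma)/\epsilon^2$. By Lemma 1(a), its next state $\tilde x(1)$ satisfies $\tilde x_{w'}(1)=O(1/g)$ and $D\tilde x(1)=O(1/g)$. By (3), $\tilde x_b(1)=O(1/g)$. Subsystem $i$ cannot distinguish the two plants, so $x_b(1)=\tilde x_b(1)$. Lemma 4 now proves part (a).

*Achievable design.* Assume Property 1. Define
$$\Phi(y,z)=\sum_{j\text{ driven}}|B_j^{-1}(z_j-y_j)|^2+\frac1{\epsilon^2}\sum_{j\text{ not driven}}|z_j|^2+|z|^2+V(z).$$
Let $z(y)$ minimize $\Phi(y,\cdot)$, and apply $u_i=B_i^{-1}(z_i(y)-y_i)$.

All parents of a given row lie in one component of $\mathcal I$. Hence $\Phi$ is a sum over components. On a component without a driven state the minimizer is zero. On every other component, Property 1 allows each member to compute it. This rule is therefore a design.

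Since $y_j=0$ when $j$ is not driven,
$$J_k+V(x(k+1))\le\min_z\Phi(y(k),z)\le\Phi(y(k),0)=V(x(k)).$$
Summing over $k$ gives $J_\Gamma\le\min_z\Phi(y(0),z)$.

Let $z^\circ$ and $u^\circ$ be the first state and first input of the optimal trajectory. Put
$$P=\sum_{j\text{ driven}}|u_j^\circ|^2,\qquad Q=J^\circ-P .$$
By Lemma 1(a), $Q\ge|z^\circ|^2+V(z^\circ)/\rho$. For $0\le\xi\le1$ and $t>0$, it follows that
$$\Phi(y(0),\xi z^\circ)\le\Big(\sqrt P+\frac{1-\xi}\epsilon\sqrt Q\Big)^2+\rho\xi^2Q\le(1+t)P+\Big[\Big(1+\frac1t\Big)\frac{(1-\xi)^2}{\epsilon^2}+\rho\xi^2\Big]Q .$$
Choose $t=1/(\epsilon^2(2+\epsilon^2))$ and $\xi=(1+\epsilon^2)/(2+\epsilon^2)$. The bracket then equals $1+t$. Hence $J_\Gamma\le(1+t)J^\circ\le(1+t)J^*$. ∎

### C. Proof for the Exact Exponent (Theorem 3)

#### Achievable design

For $h=0$, the deadbeat design satisfies (4). Let $1\le h<\infty$. Given the current drift $y$, let $z$ be the restriction of $\omega^{(2h-1)}$ in (2) to the state vertices of time $1$. Apply $u_i=B_i^{-1}(z_i-y_i)$.

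We first check that $i$ can compute $z_i$. Only driven subsystems $j$ contribute to $f$. The $m$th term of (2), where $m\le2h-2$, is a product of $m+1$ factors that are block diagonal over pairs and $m+1$ factors that are block diagonal over cells. Expand its $(\mathsf s_{i,1},\mathsf r_{j,1})$ block as a sum over sequences of vertices, with one step for each factor.

Each summand depends only on the models of the row vertices in the cells and pairs that its sequence uses. Every such row vertex lies on a walk from $\mathsf s_{i,1}$ to $\mathsf r_{j,1}$ of length at most $m+2$. Indeed, each of the $m+1$ pair steps costs at most $1$. Visiting the row vertex of a pair that the sequence does not cross raises the cost of that step from $0$ to $2$.

Since $m+2\le2h$, none of these walks is blind. So $i$ knows all the models involved, including that of $j$, and it measures the parents of $j$. The rule is a design.

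Let $\delta=\omega^{(2h-1)}-\omega$ and $d=z-z^\circ(y)$. The restriction of $N_0\delta$ to the row vertices of time $2$ is $-B^{-1}Ad$. By skew-symmetry and Lemma 2,
$$\rho|d|^2+|B^{-1}Ad|^2\le\alpha^2\|\delta\|^2+\|N_0\delta\|^2=\|(\alpha+N_0)\delta\|^2\le4\rho\,\theta^{4h-2}|B^{-1}y|^2 .$$
Put $\Delta=4\rho^2\theta^{4h-2}$. By (1) and Lemma 1(a),
$$(1-\Delta)J_k+V^\circ(x(k+1))\le V^\circ(x(k)).$$
If $\Delta\le1-1/\rho$, summing over $k$ gives $R^*\le1/(1-\Delta)\le1+\rho\Delta$. Otherwise the deadbeat design gives $R^*\le\rho<1+\rho\Delta$. This proves (4).

If $h=\infty$, no walk is blind. The full series (2) then defines a design, and this design is optimal on every instance.

#### Lower bound

We realize a shortest blind walk as a plant, with a separate coordinate for each visit.

*Step 1: the walk.* Take a blind walk of length $\tau=2h+1$ from $\mathsf s_{i,1}$ to $\mathsf r_{j,1}$. If it visits a row vertex of a subsystem unknown to $i$, fix one such visit as the *witness*, and let $p$ be any parent of $j$. Otherwise, let $p$ be a parent of $j$ that $i$ does not measure.

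The links of length $1$ cut the walk into segments $0,\dots,\tau$, each contained in one cell. Segment $\tau$ is the single vertex $\mathsf r_{j,1}$. Replace each segment by a shortest path between its ends, or by two shortest paths meeting at the witness if it contains the witness.

No segment is now a single state vertex. For a segment other than the first, the walk would enter and leave it by the same link, and deleting this detour would give a shorter blind walk. For the first segment, the walk would begin with $\mathsf s_{i,1},\mathsf r_{i,1}$. It cannot end there, because it would not be blind. It would therefore return to $\mathsf s_{i,1}$, which is again a removable detour.

*Step 2: the coordinates.* Assign a fresh coordinate of the relevant subsystem to each traversal of a link of length $1$. Assign another to each visit that is not an endpoint of such a traversal. Label each coordinate with the time of its vertex.

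Let $b$ be the coordinate of the initial visit, and let $a$ be the coordinate of the last traversal. At most $2\tau+2=4h+4$ coordinates of any subsystem are used. Reserve one more coordinate $c_0$ in subsystem $p$, and one spare coordinate in every subsystem.

*Step 3: the instance.* Let $\sigma=(1+\epsilon^2)^{-1/2}$. Give weight $v_c=\sigma$ to each state visit at an end of a segment, and weight $v_c=\eta>0$ to every other state visit. The nonzero rows of $A$ are as follows.

- A row visit in the interior of a segment carries $g$ times the tie between its two neighbouring state visits.
- A row visit at an end of a segment with more than one vertex carries the form $z\mapsto z_c/v_c$, where $c$ is its neighbouring state visit in that segment.
- Row $a$ carries the form $z\mapsto z_{c_0}$.

A segment other than the last may be a single row vertex. Its two adjacent traversals have coordinates $c,c'$ in the same subsystem. For each such segment, let $B$ have gain $\epsilon+g$ in the direction $e_c+e_{c'}$. In all orthogonal directions, let $B$ have gain $\epsilon$.

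Let $x_0$ equal $1$ on $c_0$ and on the spare coordinates, and $0$ elsewhere. The initial drift is $e_a$.

*Step 4: the optimal trajectory.* On the coordinates of the walk, $A$ raises time labels by one and $B$ preserves them. The optimal trajectory is therefore nonzero, after time $0$, only on these coordinates and only at their labelled times. The walk reaches level at most $h+1$, so the trajectory vanishes after time $h+2$.

Let $g\to\infty$. An interior row with input $w$ costs at least $w^2/(1+\epsilon^2)$, and this value is attainable. The ties thus become constraints. All state visits in segment $s$ then share one value $x_c/v_c=t_s$, and a row at an end of that segment has input $t_s$.

For a segment consisting of a single row vertex, the large gain in $B$ supplies a free common input to its two coordinates. We call this input $t_s$ as well. In the last segment the input is the drift, so $t_\tau=1$.

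Now let $\eta\to0$, so that the cost of the interior state visits disappears. The traversal between segments $s-1$ and $s$ has input $w$ and state $x$, where $(w,x)$ is either $(t_{s-1},\sigma t_s)$ or $(t_s,\sigma t_{s-1})$. In both cases its cost is
$$x^2+\frac{(x-w)^2}{\epsilon^2}=\frac{t_{s-1}^2+t_s^2-2\sigma t_{s-1}t_s}{\epsilon^2}.$$
Coordinate $b$ has zero input and costs $\rho\sigma^2t_0^2=t_0^2/\epsilon^2$.

The limiting cost is positive definite in $t_0,\dots,t_{\tau-1}$, and the minimizers converge to its minimizer. That minimizer satisfies
$$2t_0=\sigma t_1,\qquad 2t_s=\sigma(t_{s-1}+t_{s+1})\quad(0<s<\tau).$$
Write $\theta=e^{-\lambda}$, so that $\sinh\lambda=\epsilon$ and $\cosh\lambda=1/\sigma$. The solution is
$$t_s=\frac{\sinh((s+1)\lambda)}{\sinh((\tau+1)\lambda)} .$$
Let $\zeta$ denote the optimal value of $x_b(1)$. Taking the limits in the order above,
$$\zeta\longrightarrow\sigma t_0\ge2\sigma\epsilon\,\theta^{2h+2}.\tag{6}$$

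*Step 5: a second instance.* If there is a witness, let $l$ be its subsystem, and replace the model of $l$ by $A_l=0$ and $B_l=\epsilon I$. The coordinates are coupled only along the walk. This change therefore disconnects $b$ from the drift, or removes the drift. If there is no witness, set coordinate $c_0$ of $x_0$ to zero, which removes the drift. In the second instance, the optimal value of $x_b(1)$ is $0$.

Subsystem $i$ cannot distinguish the two instances, so $\Gamma$ produces the same $x_b(1)$ in both. In one of them, this value differs from the optimal value by at least $|\zeta|/2$. In both of them, Lemma 3 with $H=h+2$ gives $J^*=J^\circ\le1/\epsilon^2$. Lemma 1(c) then yields
$$R(\Gamma)\ge1+\epsilon^2\zeta^2/4 .$$
Together with (6), this proves (5). ∎

### D. Proof for Domination (Theorem 4)

Suppose that a driven subsystem $i$ knows the models of all its children. Let every other subsystem use its deadbeat law. Let $i$ choose its next state $z_i$ to minimize
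$$|B_i^{-1}(z_i-y_i)|^2+|z_i|^2+\sum_{l:\,i\to l}|B_l^{-1}A_{li}z_i|^2 .$$
The choice $z_i=0$ is the deadbeat action, and it is not a minimizer when $y_i\ne0$. Hence $J_k+V(x(k+1))\le V(x(k))$, with strict inequality when $y_i(k)\ne0$. Summing over $k$ shows that this design dominates the deadbeat design.

Conversely, suppose that every driven subsystem has a child whose model it does not know. Let $\Gamma$ satisfy $J_\Gamma\le V(x_0)$ on all instances. We show that $\Gamma$ is the deadbeat design.

Fix a plant and write $F=A+BK$ for its closed-loop matrix. Let $a$ be a coordinate of a driven subsystem $i$, and let $l$ be a child unknown to $i$. Replace the model of $l$ by $B_l=\epsilon I$ and a block row whose only nonzero entry is $g$, in position $(l',a)$. This leaves row $a$ of $F$ unchanged.

Take $x_0=e_c$ with $c\ne a$. Then $V(x_0)$ does not depend on $g$, whereas Lemma 1(a) gives
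$$J_\Gamma\ge J_1\ge\frac{g^2F_{ac}^2}{\rho\epsilon^2}.$$
Hence $F_{ac}=0$. So, for every plant, the rows of $F$ belonging to driven subsystems have no off-diagonal entries.

Now take $x_0=e_a$. The preceding conclusion, applied to the driven subsystem $l$ in the modified plant, gives $x_{l'}(1)=0$. Thus $u_{l'}(0)=-g/\epsilon$, and
$$J_\Gamma\ge\frac{g^2}{\epsilon^2}+\frac{g^2F_{aa}^2}{\rho\epsilon^2},\qquad\text{while}\qquad V(x_0)=\frac{g^2}{\epsilon^2}+O(1).$$
Hence $F_{aa}=0$ as well.

Every driven subsystem therefore uses its deadbeat law. Their inputs at time $0$ already cost $V(x_0)$. The remaining subsystems must then apply zero input for every $x_0$, which is their deadbeat law. ∎
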